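\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{teor}{Theorem}[section]
\newtheorem{propo}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem*{teoremA}{Theorem A}
\newtheorem*{teoremB}{Theorem B}
\newtheorem*{teoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{S}^1}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\inte}{\operatorname{int}}

\title{\bf On the Surgery Map between Degree 4 Blaschke Products and Cubic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
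{\noindent\small Quasiconformal surgery turns the Blaschke products $B_a(z)=z^3\frac{z-a}{1-\bar az}$ into cubic polynomials $bz^2(z-1)$. We prove the conjecture of Canela, Fagella and Garijo that the resulting map between parameter planes is a covering of degree 3, for a suitable choice of the extension used in the surgery. We obtain a model of the whole region $|a|\geq2$: modulo symmetry, and with its tongues collapsed, it is the complement of the principal hyperbolic component of the cubic family. Although $B_a$ is not holomorphic in $a$, the surgery map is locally quasiconformal wherever the circle is expanding. The same method shows that small Mandelbrot sets in this family and in the Tricorn are locally quasiconformal copies of the Mandelbrot set.}

\vspace{0.5cm}
\textit{Keywords: holomorphic dynamics, Blaschke products, quasiconformal surgery, straightening, Tricorn.}
\end{abstract}

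\section{Introduction}

Under iteration, a rational map divides the Riemann sphere into the \textit{Fatou set}, where the iterates form a normal family, and the \textit{Julia set}. This division is governed by the critical orbits (see \cite{Mi1}). For a family with one free critical orbit, a basic problem is to describe the parameter plane. The usual solution is to identify it, through quasiconformal surgery, with a plane which is already understood. For holomorphic families the method goes back to A.~Douady and J.~Hubbard \cite{DH}. Families with a reflection symmetry, such as those which come from circle maps, depend only real-analytically on the parameter. The argument principle and the $\lambda$-lemma are then unavailable, and natural maps between parameter planes may even be discontinuous \cite{IM}.

We solve this problem for the Blaschke products
\begin{equation}\label{blas}
B_a(z)=z^3\frac{z-a}{1-\bar az},\qquad a\in\A:=\{|a|\geq2\},
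\end{equation}
studied by J.~Canela, N.~Fagella and A.~Garijo \cite{CFG1,CFG2} as a rational counterpart of the double standard family. Each $B_a$ restricts to a covering of $\T$ of degree 2, and a unique monotone map $h_a$ semiconjugates this covering to the doubling map. Besides $0$ and $\infty$ there are two critical points $c_\pm$. For $|a|>2$ they are symmetric with respect to $\T$, with $|c_+|>1$. For $|a|=2$ they merge in a point $c\in\T$. If $\xi^3=1$, then $B_a$ and $B_{\xi a}$ are conjugate by a rotation.

If $B_a$ has an attracting or parabolic cycle on $\T$, this cycle is unique, and $c_+$ lies in the immediate basin of one of its points $z(a)$ (see \cite{CFG2}). The angle $h_a(z(a))$ is periodic under doubling and is called the \textit{type} of $a$. The parameters of type $\theta$ form the \textit{closed tongue} $T_\theta$. We write $\X_0$ for the set of parameters with $|a|>2$ which lie in no closed tongue. By Ma\~n\'e's Theorem, these are the parameters for which $B_a$ is expanding on $\T$.

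Let $\X\supset\X_0$ be the set of $a\in\A$ for which $h_a$ is a quasisymmetric homeomorphism. For $a\in\X$, choose a quasiconformal extension $H_a$ of $h_a$ to $\D$ and replace $B_a$ inside $\D$ by $H_a^{-1}(H_a(z)^2)$. The new map is quasiconformally conjugate to a cubic polynomial
$$M_b(z)=bz^2(z-1)$$
(see \cite{Pe} and \cite[Section 4.2]{CFG1}). This defines the \textit{surgery map} $\Phi:\X\to\Y:=\Phi(\X)$, $a\mapsto b$. It was conjectured in \cite[Section 4.2]{CFG1} that $\Phi$ is a cover of degree 3.

The conjecture involves a choice. A parameter is \textit{swapping} if the orbit of $c_+$ enters $\D$. At non-swapping parameters $\Phi(a)$ does not depend on $H_a$, but at a swapping parameter it ranges over a whole hyperbolic component as $H_a$ varies (Lemma \ref{fillings}). So the question is whether the extensions can be chosen to make $\Phi$ a covering. We prove that they can, and we determine what happens outside $\X$. Let $\HH_0$ be the principal hyperbolic component of the family $M_b$, where the free critical point $2/3$ lies in the immediate basin of $0$.

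\begin{teoremA}
The extensions $H_a$ can be chosen so that the following statements hold.
\begin{enumerate}[(a)]
\item $\Phi:\X\to\Y$ is a covering map of degree 3, and $\Phi(\X_0)=\C\setminus\overline{\HH_0}$.
\item $\Phi$ extends to a continuous map of $\A$ onto $\C\setminus\HH_0$, which sends the closed tongues to the parabolic parameters of $\partial\HH_0$.
\item The extension becomes a homeomorphism once we identify $a$ with $\xi a$ for $\xi^3=1$ and collapse each closed tongue to a point.
\end{enumerate}
\end{teoremA}

The identification is not only topological.

\begin{teoremB}
For the same choice of extensions, $\Phi$ is locally quasiconformal on $\X_0$.
\end{teoremB}

The cubic family is well understood through the work of D.~Faught \cite{Fa}, J.~Milnor \cite{Mi2} and P.~Roesch \cite{Ro}, and their results now pass to the Blaschke family. For instance, the parameters of $\A$ with connected Julia set form a continuum. The components of the set of swapping parameters are Jordan domains with disjoint closures, and modulo symmetry they correspond bijectively to the capture components of $M_b$.

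Theorems A and B treat each swapping region as a disk and ignore the dynamics inside it. Quadratic-like restrictions were constructed there in \cite[Theorem B]{CFG1}, and small Mandelbrot sets were observed numerically. Our method applies to these as well, and to the Tricorn family.

\begin{teoremC}
Let $f_a$ be either $B_a$ with $|a|>2$, or $\bar z^2+a$. Suppose that $f_{a_0}^k$ has a quadratic-like restriction around $c_+$ (respectively around $0$, with $k$ even) with connected filled Julia set $K$. Suppose that the sets $f_{a_0}^j(K)$, $0\leq j<k$, together with their reflections in $\T$ in the first case, are pairwise disjoint. Then there is a quasiconformal homeomorphism of a neighbourhood of $a_0$, possibly reversing orientation, which maps exactly the parameters with connected small Julia set to the Mandelbrot set, and which agrees with straightening at these parameters.
\end{teoremC}

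For holomorphic families, quasiconformality of straightening is due to M.~Lyubich \cite{Ly}, and we use his theorem. In the Tricorn, primitive straightening maps of even period were known to be homeomorphisms \cite{In} (see also \cite{IK}). The closest precedent for Theorem A is the surgery map of S.~Zakeri \cite{Za} from degree 5 Blaschke products onto cubic Siegel polynomials. Surjectivity of $\Phi$ says that $M_b$ can be glued to its mirror image along the boundary of the immediate basin of $0$. Gluings of this kind were constructed by G.~Zhang \cite{Zh} for postcritically finite polynomials, and by P.~Wu and G.~Zhang \cite{WZ} for non-renormalizable ones. Our proof does not use these results.

The main idea is to complexify the parameter. The Blaschke family becomes a real surface in a complex two-dimensional family, which also contains the polynomials $M_b$ as a complex line. The fibres of the surgery are holomorphic curves crossing both, and $\Phi$ is their holonomy. The treatment of degrees follows \cite{DH}, and the use of the $\lambda$-lemma follows \cite{Ly}.

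Section \ref{tools} collects the tools. In Section \ref{dyn} we set up the surgery in the complexified family and prove a rigidity statement. In Section \ref{param} we study $\Phi$, first locally and then near the boundary of $\X_0$, and we prove Theorems A, B and C.

\section{Preliminaries and tools}\label{tools}

\subsubsection*{Quasiconformal maps}

We use freely the Measurable Riemann Mapping Theorem with parameters, and the extension theorems for holomorphic motions of Bers--Royden and S\l odkowski (see \cite{BF}). We also need the following facts.

\begin{enumerate}[(Q1)]
\item (Rickman's Lemma, \cite{DH}.) Let $f$ and $g$ be homeomorphisms which agree on a closed set $E$. If $g$ is quasiconformal, and $f$ is quasiconformal off $E$, then $f$ is quasiconformal and $\bar\partial f=\bar\partial g$ almost everywhere on $E$.
\item (\cite[Chapter IV]{DH}.) Let $\iota_t$ be $K$-quasiconformal maps depending holomorphically on $t\in\D$, and let $v$ be holomorphic. Then $t\mapsto\iota_t^{-1}(v(t))$ is constant or $K$-quasiregular.
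\item (\cite[Theorem 4]{DE}.) For a Beltrami coefficient $\nu$ on $\D$, let $\sigma(\nu)$ be the Beltrami coefficient of the barycentric extension of the boundary values of a quasiconformal self-map of $\D$ with coefficient $\nu$. Then $\sigma$ is real-analytic on the unit ball of $L^\infty(\D)$.
\end{enumerate}

\subsubsection*{The cubic family}

Let $U_b$ be the immediate basin of $0$ for $M_b$, and let $K_b$ be the filled Julia set. Let $\CC$ be the connectedness locus; its complement is the \textit{escape locus}. By convention $0\in\HH_0\subset\CC$. We put $\Y_0=\C\setminus\overline{\HH_0}$ and
$$\N=\{b\neq0 : \text{the orbit of } 2/3 \text{ does not tend to } 0\}.$$
The components of $\C\setminus\N$ other than $\HH_0$ are the \textit{capture components}. The set $\partial\N$ is the bifurcation locus. By Montel's Theorem it lies in the closure of the escape locus, so $\N$ has no isolated points.

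For $b\notin\HH_0$, the B\"ottcher map $\varphi_b:U_b\to\D$ conjugates $M_b$ to $z^2$. The curve $\partial U_b$ is a Jordan curve, and we write $x_b(t)$ for its point of internal angle $t$. The next theorem gathers known results. Statement (a) is in \cite{RY}, statements (b)--(d) are in \cite{Fa,Ro} (see also \cite{Mi2}), and (e) is given by the wringing deformation of \cite{BH}.

\begin{teor}\label{cubic}
\begin{enumerate}[(a)]
\item For $b\in\CC\setminus\HH_0$, the set $K_b\setminus U_b$ is the disjoint union of connected limbs $L_b(t)$, with $L_b(t)\cap\overline{U_b}=\{x_b(t)\}$. If $t$ is periodic and $L_b(t)$ is not a point, two external rays landing at $x_b(t)$ separate the rest of $L_b(t)$ from $U_b$. We define $\theta(b)$ by $2/3\in L_b(\theta(b))$.
\item $\HH_0$ is a Jordan domain, and $\theta$ maps $\partial\HH_0$ homeomorphically onto $\mathbb{R}/\mathbb{Z}$. Call the inverse $\bb$. If $t$ is periodic under doubling, $M_{\bb(t)}$ has a parabolic cycle of multiplier 1. Otherwise it has no non-repelling cycle in $\C\setminus\{0\}$.
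\item On $\CC\cap\Y_0$ the angle $\theta(b)$ is periodic and locally constant, and $x_b(\theta(b))$ is repelling.
\item The capture components are Jordan domains. Their closures are pairwise disjoint and contained in $\Y_0$.
\item The escape locus is connected. Any two of its polynomials are conjugate by a quasiconformal map which is conformal on the basin of $0$.
\end{enumerate}
\end{teor}

We shall use the standard properties of rays \cite{GM,Mi1}. In a superattracting basin without further critical points, a periodic ray lands at a repelling or parabolic point. If the point is repelling, the closed ray moves continuously under perturbation of the map; we call this \textit{stability}. A periodic ray landing at a fixed point of multiplier 1 is fixed. For a polynomial with connected Julia set, every repelling or parabolic periodic point is the landing point of a periodic external ray.

\subsubsection*{Laminar maps}

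\begin{defin}
A continuous map $\chi$ from a domain $\Lambda\subset\C^2$ to $\C$ is \textit{laminar} if its fibres are analytic sets and, for every holomorphic $\pi:\D\to\Lambda$, the map $\chi\circ\pi$ is either constant or has positive local degree at every point. It is \textit{regular} at $\lambda_0$ if it has local degree one on some embedded holomorphic disk through $\lambda_0$.
\end{defin}

A non-constant $\chi\circ\pi$ is thus open and has discrete fibres. By Sto\"ilow's Theorem it is locally equivalent to $z^k$.

\begin{lemma}\label{holonomy}
Let $\chi$ be laminar and regular at $\lambda_0$. Then the fibre through $\lambda_0$ is a smooth curve, transverse to the given disk. Take holomorphic coordinates $(x,y)$ in which this fibre is $\{x=0\}$ and the disk is $\{y=0\}$. Let $T=\{y=u(x)\}$, where $u$ is Lipschitz and $u(0)$ is small. Then $\chi|_T$ is a homeomorphism near $(0,u(0))$, and the holonomy along the fibres from $\{y=0\}$ to $T$ is quasisymmetric in the coordinate $x$.
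\end{lemma}

\begin{proof}
Put $b_0=\chi(\lambda_0)$, and start with any coordinates in which the disk is $\{y=0\}$. For $y$ small and $b$ near $b_0$, the map $\chi(\cdot,y)$ winds once around $b$ on a fixed small circle. Local degrees are positive, so $\chi(x,y)=b$ has a unique solution $x=X_b(y)$ inside this circle. It is continuous in $(b,y)$, and holomorphic in $y$ because its graph is analytic. This proves the first claim, and we may assume $X_{b_0}\equiv0$.

The maps $X_b(0)\mapsto X_b(y)$ form a holomorphic motion, so they are uniformly quasisymmetric for small $y$. For $b$ near $b_0$ the derivative $X_b'$ is small. Hence $x\mapsto X_b(u(x))$ contracts by a factor $1/2$ and has a unique fixed point $x_b$. With $y_b=u(x_b)$ we get
$$\tfrac12|x_b-x_{b'}|\leq|X_b(y_b)-X_{b'}(y_b)|\leq\tfrac32|x_b-x_{b'}|.$$
So each ratio $|x_b-x_{b'}|/|x_b-x_{b''}|$ is within a factor 3 of the corresponding ratio on $\{y=y_b\}$, and the lemma follows.
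\end{proof}

The next lemma derives transversality from uniqueness. The idea of splitting a tangency into several intersections comes from \cite{BLS}.

\begin{lemma}\label{transverse}
Let $\chi_+$ and $\chi_-$ be laminar near $\lambda_0$, and let $\chi_\pm(\lambda_0)$ be a non-isolated point of a set $N_\pm\subset\C$. Suppose that $(\chi_+,\chi_-)$ is injective on the preimage of $N_+\times N_-$. Then the fibres $L^\pm$ of $\chi_\pm$ through $\lambda_0$ are smooth transverse curves at $\lambda_0$, and $\chi_\pm$ has local degree one on $L^\mp$.
\end{lemma}

\begin{proof}
A fibre of a laminar map has no isolated points. Indeed, at such a point the map would have positive degree along a complex line, and then all nearby parallel lines would meet the fibre. Since $L^+\cap L^-=\{\lambda_0\}$, both fibres are curves.

Let $\pi$ parametrize injectively a branch of $L^-$, with $\pi(0)=\lambda_0$. If $\chi_+\circ\pi$ has local degree $k$ at $0$, it takes $k$ times every value in a punctured neighbourhood of $\chi_+(\lambda_0)$. Some of these values lie in $N_+$, so $k=1$.

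Let $g$ be a reduced equation of $L^+$, and let $m$ be the order of $g\circ\pi$ at $0$. By Sard's Theorem, $g(\pi(t)+v)$ has $m$ distinct zeros near $0$ for almost every small $v\in\C^2$. Each of them contributes at least one to the degree of $\chi_+(\pi(t)+v)$ over $\chi_+(\lambda_0)$, and this degree is $1$. Hence $m=1$, so $L^+$ is smooth and transverse to $\pi$. To finish, exchange the two signs.
\end{proof}

\section{Dynamical plane of the complexified family}\label{dyn}

We consider the maps
$$R_\lambda(z)=\beta z^3\,\frac{z-1}{z-p},\qquad \lambda=(\beta,p),\quad\beta\neq0,\quad p\neq1.$$
For $p=0$ this is $M_\beta$. For $p\neq0$ the free critical points are the roots of $3z^2-(2+4p)z+3p$, and the \textit{flip} $z\mapsto p/z$ conjugates $R_{(\beta,p)}$ to $R_{(1/(\beta p),p)}$. Composing with complex conjugation gives the involution
$$\kappa(\beta,p)=\big(1/(\bar\beta\bar p),\,\bar p\big),$$
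with fixed set $\Sigma=\{p=|\beta|^{-2}\}$. The map $z\mapsto z/a$ conjugates $B_a$ to $R_\lambda$, where $\lambda\in\Sigma$ and $\beta=-a^2/\bar a$.

The map $a\mapsto\beta$ is a smooth orientation preserving covering of degree 3, whose fibres are the triples $\{\xi a\}$. \emph{From now on we work modulo this symmetry.} Thus $\A$, $\X$ and $\X_0$ are regarded as subsets of $\Sigma$, and we pass freely between $B_a$ and $R_\lambda$.

\subsection{Surgery along an equator}

\begin{defin}
Let $\gamma$ be an $R_\lambda$-invariant Jordan curve, with complementary components $D^-\supset\{0,p\}$ and $D^+\supset\{1,\infty\}$. A \textit{filling} of $\gamma$ is a quasiconformal map $\iota$ of the sphere such that $\iota(\D)=D^-$ and $\iota(z^2)=R_\lambda(\iota(z))$ for $z\in\T$. We call $\gamma$ an \textit{equator} if it has a filling and $R_\lambda$ is expanding on it.
\end{defin}

For $a\in\X_0$ the invariant circle is an equator, and the fillings are given by the maps $H_a^{-1}$. All fillings of an equator agree on $\T$, since the doubling map commutes with no orientation preserving homeomorphism but the identity.

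Expansion is equivalent to the existence of connected neighbourhoods $A'\Subset A$ of $\gamma$ such that $R_\lambda:A'\to A$ is an unbranched covering. Hence quasiconformal conjugacies preserve equators. Expanding sets move holomorphically, so an equator persists for nearby $\lambda$. By the Bers--Royden Theorem it then has a \textit{holomorphic family of fillings} $\iota_\lambda$.

By the argument principle, points of $D^-$ have one preimage in $D^+$, and points of $D^+$ have three. So $W^+=D^+\cap R_\lambda^{-1}(D^-)$ is mapped conformally onto $D^-$. Its closure is disjoint from $\gamma$, because $R_\lambda$ preserves the two sides near $\gamma$. By the Riemann--Hurwitz formula, $D^+$ contains exactly one free critical point $c_+$. Let $K^+$ be the set of points of $\overline{D^+}$ whose orbits never enter $D^-$. If $p\neq0$, the flip defines $W^-$, $c_-$ and $K^-$ in the same way.

Given a filling, define
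$$F=R_\lambda\ \text{ on }\overline{D^+},\qquad F(z)=\iota\big(\iota^{-1}(z)^2\big)\ \text{ on }D^-.$$
Put on $D^-$ the complex structure for which $\iota$ is conformal. Pull it back by the iterates of $F$, and keep the standard structure on $K^+$. Let $\psi$ be the integrating map which sends $\iota(0),c_+,\infty$ to $0,2/3,\infty$. Then $\psi F\psi^{-1}=M_b$ for some $b$, and we write
$$b=\chi(\lambda,\iota).$$
This is the surgery of \cite{CFG1}. We have $\psi(D^-)=U_b$ and $\psi\circ\iota=\varphi_b^{-1}$ on $\D$. Also, $b\in\N$ if and only if $c_+\in K^+$.

The map $F$ has neighbourhoods $A'\Subset A$ of $\gamma$ as above, since it has them on each side. Therefore $\partial U_b$ is an equator of $M_b$. It persists for nearby polynomials and separates $0$ from $2/3$, so $b\in\Y_0$.

\begin{lemma}\label{limits}
Let $\lambda_n\to\lambda$, and let the fillings $\iota_n$ converge to a filling $\iota$ with bounded dilatation. Then $\chi(\lambda_n,\iota_n)$ is bounded. If $\tilde b$ is one of its limit points and $b=\chi(\lambda,\iota)$, then $\tilde b=b$ unless both lie in $\inte\N$.
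\end{lemma}

\begin{proof}
Along a subsequence the integrating maps converge to a quasiconformal map $\tilde\psi$, which conjugates $F$ to $M_{\tilde b}$. Then $\tilde\psi\psi^{-1}$ conjugates $M_b$ to $M_{\tilde b}$. It is conformal on $U_b$ and near $\infty$, and hence on both basins. If $b\notin\N$, these basins have full measure and $\tilde b=b$.

Suppose that one of the two parameters lies in $\partial\N$. Let $\mu$ be the Beltrami coefficient of the conjugacy from that polynomial to the other. Integrating $t\mu$ gives a holomorphic map of a disk into $\N$, which sends $0$ to a boundary point. It is constant by the Open Mapping Theorem, so $\tilde b=b$.
\end{proof}

\begin{lemma}\label{fillings}
If $c_+\in K^+$, then $\chi(\lambda,\iota)$ does not depend on $\iota$. Otherwise its values, as $\iota$ varies, fill exactly one capture component.
\end{lemma}

\begin{proof}
If $c_+\notin K^+$, let $v=R_\lambda^n(c_+)$ be the first point of its orbit in $D^-$, and put $w=\iota^{-1}(v)$. Let $\iota'$ be a second filling, which in this case we assume to give the same $w$.

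The map $\iota'\iota^{-1}$ of $D^-$ is the identity on $\gamma$, and it fixes $v$ when $v$ is defined. Each component of $D^+\setminus K^+$ is mapped onto $D^-$ by an iterate which is branched at most over $v$. Hence $\iota'\iota^{-1}$ lifts to every such component, with identity boundary values. Extend by the identity on $K^+$ to get a conjugacy $\phi$ between the two model maps. Inserting the lifts one at a time, using (Q1) and passing to the limit, we see that $\phi$ is quasiconformal with $\bar\partial\phi=0$ almost everywhere on $K^+$. Then $\psi'\phi\psi^{-1}$ is conformal and fixes $0,2/3,\infty$. So the two fillings give the same $b$.

This proves the first statement, and shows in the second case that $b=s(w)$ depends only on $w$. Precomposing $\iota$ with self-maps of $\D$ which fix the boundary, we obtain every $w\in\D$. By Lemma \ref{limits}, $s$ is continuous, so it takes values in one capture component $V$. The holomorphic function $\rho(b)=\varphi_b(M_b^n(2/3))$ on $V$ satisfies $\rho\circ s=\mathrm{id}$. Hence $s(\D)$ is open and closed in $V$, and equals $V$.
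\end{proof}

\begin{propo}\label{laminar}
Let $\iota_\lambda$ be a holomorphic family of fillings. Then $\chi(\lambda)=\chi(\lambda,\iota_\lambda)$ is laminar, and it is holomorphic on $\chi^{-1}(\inte\N)$. On holomorphic disks it is quasiregular outside $\chi^{-1}(\N)$, with dilatation bounded by that of the fillings.
\end{propo}

\begin{proof}
\underline{The fibres are analytic.} Fix $b\notin\HH_0$. Let $\mu_{\lambda,b}$ be the Beltrami coefficient of $\iota_\lambda\circ\varphi_b$ on $U_b$. Extend it to the basin of $0$ by pulling back under the first entry map of $M_b$, and by zero elsewhere. Let $\omega_{\lambda,b}$ be its integrating map, which sends $0,2/3,\infty$ to $\iota_\lambda(0),c_+(\lambda),\infty$. We claim that $\chi(\lambda)=b$ if and only if
\begin{equation}\label{fibre}
\omega_{\lambda,b}\big(\varphi_b^{-1}(w)\big)=\iota_\lambda(w)\qquad\text{for all }w\in\D.
\end{equation}
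If $\chi(\lambda)=b$, then $\omega_{\lambda,b}=\psi^{-1}$ and (\ref{fibre}) holds. Conversely, assume (\ref{fibre}). Then $g=\omega_{\lambda,b}M_b\,\omega_{\lambda,b}^{-1}$ equals $F$ on $\overline{D^-}$ and is holomorphic on $D^+\setminus\{\infty\}$. The function $g-R_\lambda$ vanishes on $\gamma$, so it vanishes on $D^+$ by Rad\'o's Theorem. Thus $g=F$ and $\omega_{\lambda,b}^{-1}=\psi$, which proves the claim. The equations (\ref{fibre}) are holomorphic in $\lambda$, so the fibre is analytic.

\underline{Continuity.} Let $b$ vary in a small disk in $\inte\N$ with centre $b_0$. The basin of $0$ moves holomorphically, by conformal conjugacies, and it avoids $2/3$ and $\infty$. Extend this to a holomorphic motion $j_b$ of the sphere which fixes these two points. The Beltrami coefficient of $\omega_{\lambda,b}\circ j_b$ is $\mu_{\lambda,b_0}$ on the basin, and that of $j_b$ elsewhere. Since $\varphi_b^{-1}=j_b\circ\varphi_{b_0}^{-1}$, the equations (\ref{fibre}) are holomorphic in $(\lambda,b)$. So the graph of $\chi$ over $\inte\N$ is analytic, and in particular closed. With Lemma \ref{limits}, this shows that $\chi$ is continuous. A continuous function with analytic graph is holomorphic, so $\chi$ is holomorphic over $\inte\N$.

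\underline{Local degrees.} Over a capture component we have $\rho(\chi(\lambda))=\iota_\lambda^{-1}(R_\lambda^n(c_+))$, where $\rho$ is conformal. So (Q2) gives the last statement of the proposition.

Now let $\chi\circ\pi$ be non-constant. Its fibres are discrete, and its local degree is positive at all points with value outside $\partial\N$. Let $t_0$ be any point. A finite-to-one continuous map of a closed disk does not lower dimension, so the image of every neighbourhood of $t_0$ has interior. It therefore contains a value $b\notin\partial\N$. For a small neighbourhood, the local degree at $t_0$ is the sum of the local degrees at the nearby preimages of $b$, and so it is positive.
\end{proof}

\subsection{Rigidity}

For $p\neq0$ we write $\chi_+=\chi$, and we let $\chi_-$ be the result of the same surgery on the flipped map. A pair $(\lambda,\gamma)$ is \textit{non-swapping} if $c_+\in K^+$ and $c_-\in K^-$. At such pairs $\chi_\pm$ do not depend on the fillings, and $\chi_-(\kappa\lambda)=\overline{\chi_+(\lambda)}$.

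\begin{propo}\label{rigidity}
Two non-swapping pairs with the same values of $\chi_+$ and $\chi_-$ are equal.
\end{propo}

\begin{proof}
Write $R$ and $R'$ for the two maps, and $K=K^+\cup K^-$. The postcritical set of $R$ lies in $K$. We first show that the set $I$ of points whose orbits cross $\gamma$ infinitely often has zero area.

The set $I$ lies in the Julia set. Otherwise it would contain a periodic Fatou component inside $W^+$. An attracting or parabolic component contains postcritical points, so this is a rotation domain. Its boundary lies in $K$, which is disjoint from $W^+$. So it equals $W^+$, which is absurd since $1\in W^+$ and $R(1)=0$.

There is a constant $\varepsilon>0$ with the following property. For each $w\in D^-$, with $d=\operatorname{dist}(w,\gamma)$, the disk $\D(w,d/2)$ contains a disk of radius $\varepsilon d$ in the Fatou set. For $d$ bounded below this follows by compactness, since the Julia set is nowhere dense. For small $d$, the expansion on $\gamma$ and Koebe's Theorem give an iterate which maps $\D(w,d/2)$ to definite size with bounded distortion, and the same argument applies.

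Let $z\in I$. For infinitely many $n$ we have $R^{n-1}(z)\in W^+$. Since $W^+$ is simply connected and free of postcritical points, there is a univalent branch of $R^{-n}$ on $D^-$ sending $w=R^n(z)$ to $z$. The pullbacks of the disks $\D(w,d/2)$ have bounded shape. They shrink to $z$, since $z$ is in the Julia set, and each contains a definite proportion of the Fatou set. So $z$ is not a density point of $I$, and $I$ has zero area.

We now build the conjugacy. On $\overline{D^+}$ let $g_0=\psi'^{-1}\psi$, and on $\overline{D^-}$ define $g_0$ in the same way from the flipped surgery. On $\gamma$ both definitions give the unique conjugacy, and $\gamma$ is a quasicircle. So $g_0$ is a quasiconformal map of the sphere. It conjugates $R$ to $R'$ outside $W^+\cup W^-$, and $\bar\partial g_0=0$ almost everywhere on $K$.

Let $V$ be a component of the complement of $K$, whose points first cross $\gamma$ after $m$ steps. Then $R^m$ maps $V$ conformally onto $D^+$ or $D^-$. Define inductively
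$$g_{k+1}=g_0\ \text{ on }K,\qquad g_{k+1}=\big(R'^m|_{g_0(V)}\big)^{-1}\circ g_k\circ R^m\ \text{ on each }V.$$
As in Lemma \ref{fillings}, these maps are quasiconformal, with dilatation at most that of $g_0$. They stabilize at every point outside $I$, and hence converge to a quasiconformal conjugacy $g$ which equals $g_0$ on $K$. The preimages of $K$ have full measure, so $g$ is conformal. It fixes $0$ and $\infty$, and hence also the other zero $1$. Therefore $g$ is the identity.
\end{proof}

\section{Parameter plane of the Blaschke family}\label{param}

\subsection{Local structure of the surgery map}

For $a\in\X_0$, let $\iota_a$ be given on $\D$ by the barycentric extension of $h_a^{-1}$, and put $\Phi_0(a)=\chi(a,\iota_a)$.

\begin{lemma}\label{bary}
Near each point of $\X_0$, the maps $\iota_a|_\D$ extend to a holomorphic family of fillings. In particular $\Phi_0$ is continuous.
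\end{lemma}

\begin{proof}
Take any holomorphic family of fillings $j_\lambda$, and let $\nu_\lambda$ be the Beltrami coefficient of $j_\lambda|_\D$. For $\lambda\in\Sigma$ the disk $j_\lambda(\D)$ is round, and $\iota_\lambda|_\D$ has coefficient $\sigma(\nu_\lambda)$. By (Q3) this is real-analytic on $\Sigma$, so it extends holomorphically to a neighbourhood in $\C^2$. Integrate the extension on $\D$, together with the coefficient of $j_\lambda$ outside $\D$. Normalize the solution to agree with $j_\lambda$ at three points of $\T$. For $\lambda\in\Sigma$ it equals $\iota_\lambda$ on $\D$ and $j_\lambda$ elsewhere. By the Identity Principle it equals $j_\lambda$ outside $\D$ for all $\lambda$, so it is a filling.
\end{proof}

\begin{propo}\label{local}
The map $\Phi_0$ is a quasisymmetric homeomorphism in a neighbourhood of every non-swapping parameter $\lambda_0\in\X_0$.
\end{propo}

\begin{proof}
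Propositions \ref{laminar} and \ref{rigidity} show that Lemma \ref{transverse} applies at every non-swapping pair, with $N_\pm=\N$. So $\chi_+$ is regular at all such pairs. At $\lambda_0$, let $x$ be a reduced local equation of $L^+$ and put $y=\overline{x\circ\kappa}$. Since $\kappa(L^+)=L^-$, the functions $(x,y)$ are coordinates, with $L^-=\{y=0\}$ and $\Sigma=\{y=\bar x\}$. By Lemmas \ref{holonomy} and \ref{bary}, it suffices to show that $\chi_+$ is quasiconformal on $L^-$ near $\lambda_0$.

Put $b_0=\chi_+(\lambda_0)$. If $b_0\in\inte\N$, then $\chi_+$ is holomorphic near $\lambda_0$ and we are done. Assume that $b_0\in\partial\N$.

Consider a pair $(\lambda,\gamma)$ at which $\chi_+$ is regular and equals $b_0$. Call it \textit{good} if $\chi_+$ is quasiconformal near $\lambda$ on a holomorphic disk transverse to the fibre. By Lemma \ref{holonomy}, this property does not depend on the disk and is locally constant along the fibre. It does not depend on the fillings either. Indeed, two choices give homeomorphisms of the disk which agree over $\N$ and are quasiconformal elsewhere, so (Q1) applies. We shall join $\lambda_0$ to a good pair inside the fibre.

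The polynomial $M_{b_0}$ has the equator $\partial U_{b_0}$. Near $(b_0,0)$ we have $\chi_+(\beta,0)=\beta$ for $\beta\in\N$, and $\chi_+(\beta,0)\notin\N$ otherwise. As $b_0$ is not isolated in $\N$, the local degree on $\{p=0\}$ is one. By (Q1), $(b_0,0)$ is good. Hence so is a nearby point $\lambda_2=(\beta,p)$ of its fibre, with $p\neq0$ small.

At $\lambda_2$ we have $c_-\sim3p/2$, and the critical value is $O(p^2)$. The disk $|z|<|p|/2$ lies in $D^-$, and $|R_{\lambda_2}(z)|\leq|z|/2$ there. So $c_-$ tends to $0$ without leaving $D^-$. In other words, $\lambda_2$ is non-swapping and $\chi_-(\lambda_2)$ lies in the escape locus.

At the other end, $\chi_-$ is open on $L^+$, and $\chi_-(\lambda_0)=\bar b_0\in\partial\N$. So there is $\lambda_1\in L^+$, arbitrarily close to $\lambda_0$, with $\chi_-(\lambda_1)$ in the escape locus.

By Theorem \ref{cubic}(e), an invariant Beltrami coefficient on the basin of infinity deforms $M_{\chi_-(\lambda_2)}$ into $M_{\chi_-(\lambda_1)}$. The flipped surgery identifies this basin conformally with the set of points of $K^-$ which tend to $0$. Transfer the coefficient to this set, and spread it over the whole basin of $0$ by pulling back under $R_{\lambda_2}$. Call the result $\mu$. Integrating $t\mu$, $0\leq t\leq1$, with $0,1,\infty$ fixed, gives a path of non-swapping pairs. The coefficient vanishes on $K^+$, so $\chi_+=b_0$ along the path. At $t=1$ the value of $\chi_-$ is $\chi_-(\lambda_1)$. By Proposition \ref{rigidity}, the path ends at $\lambda_1$ with its equator. So $\lambda_1$ is good, and hence so is $\lambda_0$.
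\end{proof}

\begin{lemma}\label{infinity}
Large parameters are non-swapping, and $\Phi_0(a)^3/\beta^3\to1$ as $a\to\infty$.
\end{lemma}

\begin{proof}
As $\beta\to\infty$ in $\Sigma$ we have $p\to0$ and $c_+\to2/3$. The critical value is $v\sim-4\beta/27$, and it tends to $\infty$ under iteration within $\{|z|>2\}$. The square of its B\"ottcher coordinate is asymptotic to $\beta v^2\sim(4/27)^2\beta^3$. The surgery preserves this quantity. For $M_b$ it is bounded when $b$ is bounded, and asymptotic to $(4/27)^2b^3$ as $b\to\infty$.
\end{proof}

\subsection{The boundary of the expanding region}

We extend the type to all $a\in\A\setminus\X_0$. If $a$ lies in no closed tongue, then $|a|=2$ and we put $z(a)=c$. In all cases let $\tau(a)=h_a(z(a))$. Recall that $h_a(z)$ is continuous in $(a,z)$ and preserves the periods of periodic points (see \cite{CFG2}).

\begin{lemma}\label{type}
\begin{enumerate}[(a)]
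\item If $t$ is periodic, then $\tau^{-1}(t)=T_t$, and this set is not empty. Otherwise $\tau^{-1}(t)$ is a single parameter, with $|a|=2$.
\item If $a\notin\overline{\X_0}$, then $B_a$ has an attracting cycle on $\T$, and $\tau$ is constant near $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $|a|=2$. Then $\tau(a)=h_a(c)$ also inside a closed tongue. Indeed, the Fatou component of $c$ is symmetric and simply connected \cite[Theorem A]{CFG1}. So it meets $\T$ in an interval, which has $z(a)$ in its closure and on which $h_a$ is constant.

There are no wandering intervals \cite[Chapter IV]{dMvS}, so a non-trivial fibre of $h_a$ is eventually periodic. A non-trivial periodic fibre contains a non-repelling periodic point. It follows that $\tau(a)$ is periodic exactly when $a$ lies in a closed tongue, and that $h_a$ is injective otherwise.

Modulo symmetry, the circle $|a|=2$ is the family of lifts $f_s=f+s$, $s\in\mathbb{R}/\mathbb{Z}$, with critical point $0$. The semiconjugacy lifts to $\tilde h_s=\lim f_s^n/2^n$. Thus $\tau=\tilde h_s(0)$ is continuous, non-decreasing and of degree one in $s$. For $s<s'$ we have
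$$2\tilde h_{s'}(0)\geq\tilde h_s\big(f_s(0)+s'-s\big)\geq\tilde h_s\big(f_s(0)\big)=2\tilde h_s(0).$$
If $\tau$ takes the same value at $s$ and $s'$, then $\tilde h_s$ is not injective, so the value is periodic.

(b) For each $q$, the parameters with a non-repelling cycle of period $q$ on $\T$ form a closed set. These sets are disjoint, and they cover the part with $|a|>2$ of a neighbourhood of $a$. By Sierpi\'nski's Theorem on countable closed partitions of an arc, one of them contains a neighbourhood of $a$.

Let $f$ lift $B_a|_{\T}$. The maps $f_s=f+s$ correspond to parameters of the same modulus. Since $\partial_sf_s^q>0$, their points of period $q$ near $z(a)$ are given by an analytic equation $s=S(x)$. Such a point is non-repelling exactly when $S'(x)\geq0$. There is a non-repelling point for small $s$ of both signs, so $S$ is increasing near $z(a)$. Hence $z(a)$ attracts from both sides along $\T$. If it were parabolic, there would be two cycles of petals meeting $\T$, and by symmetry the basin of each would contain $c_+$. So $z(a)$ is attracting, and the type is locally constant.
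\end{proof}

In the next three results we consider the following situation:
\begin{equation}\tag{$*$}
a_n\in\X_0,\qquad a_n\to a\in\A\setminus\X_0,\qquad b_n=\chi(a_n,\iota_n)\ \text{ with \emph{arbitrary} fillings }\iota_n.
\end{equation}
The orbit of $c_+(a)$ is bounded, so the Green function of $M_{b_n}$ at $2/3$ tends to $0$. Hence $b_n$ is bounded. Passing to a subsequence, we assume that $b_n\to b\in\CC\setminus\HH_0$.

The integrating map $\psi_n$ sends the immediate basin of infinity of $B_{a_n}$ conformally onto the basin of infinity of $M_{b_n}$. B\"ottcher coordinates at infinity are defined up to sign. We choose them continuously near $a$ and near $b$ and, along a subsequence, so that $\psi_n$ preserves the angles of rays.

\begin{lemma}\label{angles}
In the situation $(*)$ the following statements hold.
\begin{enumerate}[(a)]
\item Let $z_n\to z$ with $|z_n|\geq1$, and let $\psi_n(z_n)\to u\in K_b\setminus U_b$. Suppose that either $z=z'\in\T$, or $z$ lies in the immediate basin of a periodic point $z'\in\T$. Then $u\in L_b(h_a(z'))$. In particular $\theta(b)=\tau(a)$.
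\item The function $\tau$ on $\A\setminus\X_0$ is continuous at $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be a periodic angle of large period. Then $x_b(t)$ is repelling, and some periodic external ray $\eta$ lands there. By stability, the internal ray $t$ and the external ray $\eta$ of $M_{b_n}$ land together for large $n$. So the ray $\eta$ of $B_{a_n}$ lands at $h_{a_n}^{-1}(t)$.

The map $B_a$ has at most one parabolic cycle, of multiplier 1. As the period of $\eta$ is large, the ray $\eta$ of $B_a$ lands at a repelling point. By stability this point lies on $\T$ and has angle $t$. We call the union of the closed ray and its reflection the \textit{meridian} of angle $t$. Two meridians cut the sphere into two open \textit{lunes}, each of which contains an arc of $\T$. The corresponding internal and external rays cut the plane of $M_b$ into two sectors. Lunes and sectors move continuously with the parameter, and outside $\D$ the map $\psi_n$ sends lunes into the corresponding sectors.

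(a) Suppose that $u\in L_b(s)$ with $s\neq h_a(z')$. Choose two meridians whose angles separate $s$ from $h_a(z')$. The limb $L_b(s)$ lies in the sector of $s$. So for large $n$ the point $z_n$ lies in the lune of $s$, and $z$ lies in its closure. But $z'$ lies in the other open lune. So does $z$, because the immediate basin of $z'$ is disjoint from the meridians. This is a contradiction. Taking $z_n=c_+(a_n)$ gives $\theta(b)=\tau(a)$.

(b) Choose meridians of angles $t_1<\tau(a)<t_2$ close to $\tau(a)$. The point $c_+(a)$ lies in the lune over $(t_1,t_2)$. This persists for $a'$ near $a$. If $a'\notin\X_0$, then $z(a')$ lies in the closure of that lune, and so $\tau(a')\in[t_1,t_2]$.
\end{proof}

If $\tau(a)$ is not periodic, Theorem \ref{cubic} now gives $b=\bb(\tau(a))$. If it is periodic, angles do not distinguish $\bb(\tau(a))$ from the parameters attached to $\HH_0$ at this point. We need a finer argument.

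\begin{lemma}\label{indifferent}
In the situation $(*)$, suppose that $b\in\Y_0$, and let $q$ be the period of $\theta=\theta(b)$. Then $M_b$ has an indifferent cycle of period $q$ with multiplier different from 1. Moreover, no hyperbolic component contained in $\CC\cap\N$ contains infinitely many $b_n$.
\end{lemma}

\begin{proof}
By Lemmas \ref{type} and \ref{angles}, $a\in T_\theta$. Since $a\in\overline{\X_0}$, the point $z=z(a)$ is parabolic, of period $q$ and multiplier 1. So at least two fixed points of $B_{a_n}^q$, counted with multiplicity, tend to $z$. The fixed points on $\T$ are simple and have distinct angles in a finite set, so at most one of them tends to $z$. By symmetry there are fixed points $\alpha_n\to z$ of $B_{a_n}^q$ with $|\alpha_n|>1$. Let $\alpha_n$ be any such sequence.

Since $B_a$ has no critical point on the cycle of $z$, the orbit of $\alpha_n$ stays outside $\overline{\D}$. So $\alpha_n'=\psi_n(\alpha_n)$ is a fixed point of $M_{b_n}^q$ outside $\overline{U_{b_n}}$. Along a subsequence $\alpha_n'\to\alpha'$, and $\alpha'\notin U_b$. Lemma \ref{angles} gives
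$$M_b^j(\alpha')\in L_b(2^j\theta)\qquad\text{for all }j.$$
In particular $\alpha'$ has period exactly $q$. Also $\alpha'\neq x_b(\theta)$, because $x_b(\theta)$ is repelling and its continuation lies on $\partial U_{b_n}$.

\underline{No ray fixed by $M_b^q$ lands at $\alpha'$.} Consider the sector which contains $L_b(2^j\theta)$ and is bounded by the two external rays at $x_b(2^j\theta)$ adjacent to $U_b$. Let $J_j$ be its closed interval of external angles, with $J_q=J_0$. The endpoints are fixed under multiplication by $3^q$. For $0<j<q$ the sector contains no critical point, so tripling maps $J_j$ homeomorphically onto $J_{j+1}$. The sector with $j=0$ contains one critical point, so $3|J_0|=1+|J_1|$ (see \cite[Section 2]{GM}). Hence the angles of $J_0$ which are mapped into $J_1$ form two intervals, one at each end of $J_0$. Multiplication by $3^q$ expands each of them onto $J_0$, so it fixes only the endpoints of $J_0$ in them. The angle of a ray landing at $\alpha'$ lies in one of these intervals, and the endpoint rays land at $x_b(\theta)$. The claim follows.

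It follows that $\alpha'$ does not have multiplier 1. It is not repelling either. Otherwise a periodic ray $\eta$ would land at $\alpha'$, hence at $\alpha'_n$, and so the ray $\eta$ of $B_{a_n}$ would land at $\alpha_n$. The ray $\eta$ of $B_a$ could not land at a repelling point, since by stability that point would be $\lim\alpha_n=z$. So it would land on the parabolic cycle and be fixed by $B_a^q$, contrary to the claim.

Suppose now that infinitely many $b_n$ lie in one hyperbolic component in $\CC\cap\N$. Then $B_{a_n}$ has an attracting cycle of fixed period in $\C\setminus\overline{\D}$, with the same multiplier as that of $M_{b_n}$. These cycles accumulate on a non-repelling cycle of $B_a$ in $\C\setminus\{0\}$. The only such cycle is that of $z$, since it attracts both free critical points. The multiplicity of $z$ as a fixed point is the same for $B_a^q$ and for all its iterates. So the attracting cycles have period $q$, and we may choose $\alpha_n$ in them. The multiplier of $\alpha'_n$ then tends to 1, so $\alpha'$ has multiplier 1, a contradiction.

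In particular $b$ does not lie in such a component. Hence $\alpha'$ is not attracting, and it is indifferent.
\end{proof}

\begin{propo}\label{boundary}
In the situation $(*)$ we always have $b_n\to\bb(\tau(a))$.
\end{propo}

\begin{proof}
Let $Z$ be the set of all $b\in\Y_0$ which arise as limits in $(*)$. By Lemma \ref{angles} it suffices to show that $Z$ is empty. Let $\G\subset\N\cap\Y_0$ be the image of the non-swapping parameters of $\X_0$. By Propositions \ref{rigidity} and \ref{local}, $\G$ is open in $\N$, and $\Phi_0$ maps the non-swapping parameters homeomorphically onto $\G$. By Lemma \ref{infinity},
$$\overline{\G}\cap\Y_0\subset\G\cup Z.$$

\underline{Step 1: $Z\subset\G$.} The escape locus is connected, meets $\G$ and is disjoint from $Z$, so it lies in $\G$. Hence
\begin{equation}\label{bif}
(\partial\N\cap\Y_0)\setminus Z\subset\G.
\end{equation}
Let $Q\subset\CC\cap\N$ be a hyperbolic component. It is disjoint from $Z$, so $Q\subset\G$ as soon as $\overline Q$ meets $\G$. In that case the last statement of Lemma \ref{indifferent} gives also $\partial Q\cap\Y_0\subset\G$. Thus $\overline Q\cap\Y_0$ is either contained in $\G$ or disjoint from it.

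Let $b\in Z$, and let $q$ be the period of $\theta(b)$. By Lemma \ref{indifferent}, $b$ lies on the boundary of a hyperbolic component $Q$ of period $q$. Choose $b'\in\partial Q$ where the multiplier is $-1$. A component $Q'$ of period $2q$ is attached at $b'$. Choose $b''\in\partial Q'$ where the cycle of period $2q$ has multiplier $-1$. By Theorem \ref{cubic}(b), $b'$ and $b''$ lie in $\Y_0$, and by Theorem \ref{cubic}(c), $\theta(b'')=\theta(b)$. The polynomial $M_{b''}$ has only one non-repelling cycle in $\C\setminus\{0\}$, and its period is $2q$. So $b''\notin Z$ by Lemma \ref{indifferent}, and $b''\in\G$ by (\ref{bif}). Applying the previous paragraph to $Q'$ and then to $Q$, we get $b'\in\G$ and $b\in\G$.

\underline{Step 2: non-swapping sequences.} Suppose that the $a_n$ are non-swapping and that $b_n\to b\in\Y_0$. Then $b\in\G$ by Step 1. So $a_n$ converges to the preimage of $b$ in $\X_0$, which is absurd. The proposition therefore holds for such sequences.

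\underline{Step 3: swapping sequences.} Let $a_n$ be swapping, and let $V_n$ be the capture component given by Lemma \ref{fillings}. We may assume that $\tau(a)$ is periodic, of period $q$. Let $\Gamma$ be the set of parameters for which $M_b^q$ has an indifferent fixed point. It is a compact semialgebraic curve and contains $\bb(\tau(a))$. The fillings in $(*)$ are arbitrary, so by Lemma \ref{indifferent} the sets $V_n$ accumulate only on $\Gamma$.

The curve $\Gamma$ consists of boundaries of hyperbolic components. At a dense set of its smooth points a satellite component is attached on the other side. Through each such point there is a short arc in $\N$ which crosses $\Gamma$. Finitely many of these arcs cut a thin neighbourhood of $\Gamma$ into pieces as small as we please. Since $V_n$ is connected and disjoint from $\N$, we obtain $\operatorname{diam}V_n\to0$.

Let $S_n$ be the component of the set of swapping parameters which contains $a_n$. By continuity $\Phi_0(S_n)\subset V_n$, so every parameter of $S_n$ gives the same component $V_n$. The set $S_n$ is relatively compact in $\X_0$. Otherwise every point of $V_n$ would be a limit in $(*)$, contrary to Lemma \ref{indifferent}. So a short path in $\A$ from $a_n$ to $a$ contains a point $a_n'\in\partial S_n\subset\X_0$. This point is non-swapping, and $\Phi_0(a_n')\in\overline{V_n}$. By Step 2, $\Phi_0(a'_n)\to\bb(\tau(a))$. Since $\operatorname{diam}V_n\to0$, the sequence $b_n$ has the same limit.
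\end{proof}

\subsection{The global model: proof of Theorems A and B}

By Proposition \ref{boundary} and Lemma \ref{infinity}, the map $\Phi_0:\X_0\to\Y_0$ is proper and of degree one. In particular it is onto. By Proposition \ref{rigidity}, each point of $\N\cap\Y_0$ has exactly one preimage. By Proposition \ref{local}, $\Phi_0$ is a quasisymmetric homeomorphism near this preimage, and it preserves orientation since the degree is one. Therefore $\Phi_0$ is a locally quasiconformal homeomorphism over an open neighbourhood of $\N\cap\Y_0$. Let $E$ be the complement of this neighbourhood in $\Y_0$.

For each capture component $V$, the set $E\cap V$ is compact by Theorem \ref{cubic}(d). The components which meet $E$ form a locally finite family in $\Y_0$. Indeed, points of $E$ in distinct components $V_n$ cannot accumulate in $\Y_0$. So their preimages leave every compact subset of $\X_0$. By Proposition \ref{boundary} and Lemma \ref{fillings}, the whole sets $V_n$ then tend to $\partial\HH_0$.

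In each $V$ which meets $E$, choose a closed smooth disk $\Delta$ with $E\cap V\subset\inte\Delta$. The set $\Delta'=\Phi_0^{-1}(\Delta)$ is compact and bounded by the quasicircle $\Phi_0^{-1}(\partial\Delta)$, so it is a closed disk. Replace $\Phi_0$ on $\Delta'$ by a quasiconformal homeomorphism onto $\Delta$ with the same boundary values. We obtain a locally quasiconformal homeomorphism
$$\Phi:\X_0\to\Y_0.$$
For $a\in\Delta'$ both $\Phi(a)$ and $\Phi_0(a)$ lie in $V$. By Lemma \ref{fillings}, $\Phi(a)$ is the result of the surgery for some extension $H_a$. These are the extensions that we choose, and Theorem B is proved.

For $a\in\A\setminus\X_0$ put $\Phi(a)=\bb(\tau(a))$. The function $\tau$ is continuous by Lemmas \ref{type}(b) and \ref{angles}(b). With Proposition \ref{boundary}, this shows that $\Phi:\A\to\C\setminus\HH_0$ is continuous. It is proper by Lemma \ref{infinity}. By Lemma \ref{type}(a) it is onto, and its only fibres which are not points are the closed tongues. A proper map is closed, so $\Phi$ induces a homeomorphism on the quotient by its fibres.

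It remains to compare this map with the surgery on $\X\setminus\X_0$. A circle map with an attracting or parabolic cycle is not quasisymmetrically conjugate to the doubling map, so $\X$ meets no closed tongue. Hence, if $a\in\X\setminus\X_0$, then $|a|=2$ and $\tau(a)=h_a(c)$ is not periodic. For any extension, the surgery gives a polynomial $M_b$ with $2/3=x_b(\tau(a))$. By Theorem \ref{cubic}, $b=\bb(\tau(a))=\Phi(a)$.

Since $\X$ avoids the non-trivial fibres, $\Phi:\X\to\Y$ is a homeomorphism modulo symmetry. Composing with the covering $a\mapsto\beta$ of degree 3, we obtain Theorem A.\qed

\medskip
We justify the consequences stated in the introduction. By \cite[Theorem A]{CFG1}, the Julia set of $B_a$ is disconnected exactly when $c_+$ lies in the immediate basin of infinity, that is, when $\Phi(a)\notin\CC$. These parameters form a punctured disk around infinity, so their complement in $\A$ is a continuum. Swapping parameters lie in $\X_0$ \cite[Section 4.3]{CFG1}, and they are the preimages of the capture components. So Theorem \ref{cubic}(d) applies to them.

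\subsection{Small Mandelbrot sets: proof of Theorem C}

Let $\mathcal M$ be the Mandelbrot set. We use two results on holomorphic families of quadratic-like maps. Fix a holomorphic motion of the fundamental annulus, identified with a round annulus by a quasiconformal map (a \textit{tubing}). This defines the straightening $\chi$ for all parameters.
\begin{enumerate}[(S1)]
\item (\cite[Chapters II and IV]{DH}.) The map $\chi$ is continuous and has analytic fibres. On a holomorphic disk it is constant or has positive local degree everywhere.
\item (\cite[Section 4]{Ly}.) In a one-parameter family, suppose that $\chi$ has local degree one at a point of $\chi^{-1}(\mathcal M)$. Then, near this point, $\chi$ agrees on $\chi^{-1}(\mathcal M)$ with a quasiconformal homeomorphism.
\end{enumerate}

\begin{proof}[Proof of Theorem C]
We complexify the family. In the Blaschke case let $f_\lambda=R_\lambda$. In the Tricorn case let $f_\lambda$, with $\lambda=(u,v)\in\C^2$, act on two copies of the sphere by
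$$(z,1)\mapsto(z^2+u,2),\qquad(z,2)\mapsto(z^2+v,1),$$
and put $\kappa(u,v)=(\bar v,\bar u)$. For $\lambda=(\bar a,a)$, the map $f_\lambda^2$ on the first sphere is the second iterate of $\bar z^2+a$.

In both cases $f_\lambda$ has two free critical points, and its other critical points lie in superattracting cycles. An anticonformal map conjugates $f_\lambda$ to $f_{\kappa\lambda}$ and exchanges the free critical points. At the parameter $\lambda_0$ which corresponds to $a_0$, each of them has a quadratic-like restriction, and the $2k$ small filled Julia sets are pairwise disjoint. Let $\chi_+$ be the straightening of the given restriction, and put $\chi_-=\overline{\chi_+\circ\kappa}$. This is a straightening of the other restriction. By (S1), both maps are laminar near $\lambda_0$.

We claim that $(\chi_+,\chi_-)$ is injective over $\mathcal M\times\mathcal M$ near $\lambda_0$. Let $\lambda$ and $\lambda'$ have the same image in $\mathcal M\times\mathcal M$. The tubings give hybrid conjugacies between the corresponding quadratic-like maps. As $\lambda,\lambda'\to\lambda_0$, these have dilatation tending to 1, and they tend to the identity on fixed neighbourhoods of the small Julia sets. Transport them along the two cycles of small Julia sets, add the B\"ottcher conjugacies near the superattracting points, and interpolate. We obtain a global quasiconformal map $g_0$ close to the identity. It conjugates $f_\lambda$ to $f_{\lambda'}$ on a fixed open set $O$, which contains the $2k$ small filled Julia sets and the superattracting points.

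All critical points lie in $O$. So $g_0$ has a lift $g_1$, with $f_{\lambda'}g_1=g_0f_\lambda$, which is close to the identity and equals $g_0$ on $O$. Let $P\Subset O$ be the union of the small filled Julia sets and of small invariant disks around the superattracting points. Since $g_0$ and $g_1$ are close and agree on $O$, they are isotopic relative to $P$. Successive lifting now gives maps $g_m$ of the same dilatation, with $g_{m+1}=g_m$ on $f_\lambda^{-m}(P)$.

The postcritical set lies in $P$, so every point of the Fatou set eventually lands in $P$. Almost every orbit in the Julia set tends to the postcritical set \cite[Theorem 3.9]{McM}, and so it lands in a small filled Julia set. Thus the preimages of $P$ have full measure, and $g_m$ converges to a conformal conjugacy. This conjugacy equals $g_0$ on $P$, so it is close to the identity. In both families this forces $\lambda=\lambda'$, and the claim is proved.

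By Lemma \ref{transverse}, the fibres $L^\pm$ through $\lambda_0$ are smooth and transverse, and $\chi_+$ has local degree one on $L^-$. So (S2) applies to $L^-$. As in Proposition \ref{local}, there are coordinates in which $L^+=\{x=0\}$, $L^-=\{y=0\}$, and the fixed set of $\kappa$ is $\{y=\bar x\}$. By Lemma \ref{holonomy}, the holonomy from this fixed set to $L^-$ is quasisymmetric. It preserves $\chi_+$, so its composition with the homeomorphism given by (S2) is the required map.
\end{proof}

\end{document}
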